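\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\hil}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\Sch}{\mathcal S}
\newcommand{\ji}{\langle}
\newcommand{\jd}{\rangle}
\newcommand{\japa}{\langle x\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\bf #1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-a}{Theorem A}
\newtheorem*{theorem-b}{Theorem B}
\newtheorem*{theorem-c}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark-a}{Remark A}
\newtheorem{remarks}{Remarks}[section]
\numberwithin{equation}{section}

\title[Decay and regularity for the BO equation]{On decay and regularity for the Benjamin-Ono equation in the full range of exponents}
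\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a solution of the Benjamin-Ono equation in $H^s(\R)$, $s>-1/2$, and let $\alpha>0$ be arbitrary. We prove that if $|x|^\alpha u$ is square integrable on a left half-line at one time and on a right half-line at a later time, then $u\in C(\R:H^\alpha(\R))$. For every $\alpha$ we show that this gain is optimal, and we characterize the solutions which lie in $L^2(\japa^{2\alpha}dx)$ at two times. We also construct nonzero solutions which are Schwartz functions at two different times.
\end{abstract}
\maketitle

\section{Introduction}

We consider real solutions of the initial value problem (IVP) for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\begin{cases}
\partial_tu+\hil\partial_x^2u+u\partial_xu=0,\qquad x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $\hil$ is the Hilbert transform, that is, the Fourier multiplier with symbol $-i\sgn(\xi)$.

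This completely integrable model of internal waves in deep fluids goes back to Benjamin \cite{Ben} and Ono \cite{On}. The IVP \eqref{BO} was solved globally in $H^1(\R)$ by Tao \cite{Ta} and in $L^2(\R)$ by Ionescu and Kenig \cite{IoKe}, see also \cite{MoPi}. The scaling-critical Sobolev exponent is $-1/2$, and Killip, Laurens and Vi\c san covered the whole subcritical range.

\begin{theorem-a}[{\cite[Theorem 1.1]{KLV}}]
For $s>-1/2$ and $T>0$, the data-solution map of \eqref{BO} extends uniquely from $H^\infty(\R)$ to a continuous map from $H^s(\R)$ to $C([-T,T]:H^s(\R))$.
\end{theorem-a}

By a \emph{solution} we always mean one given by Theorem A. This includes the solutions of \cite{IoKe,MoPi} and the classical ones. If a solution belongs to $H^r(\R)$, $r>-1/2$, at one time, then it belongs to $C(\R:H^r(\R))$.

Spatial decay is usually measured in the spaces
\[
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx),\qquad \dot Z_{s,r}=\{g\in Z_{s,r}:\widehat g(0)=0\}.
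\]
Extending results of Iorio \cite{Io}, Fonseca, Linares and Ponce proved the following.

\begin{theorem-b}[\cite{FP,FLP}]\hskip10pt
\begin{enumerate}
\item[\rm(1)] Let $s\ge\max\{1,r\}$. The flow preserves $Z_{s,r}$ if $r<5/2$, and $\dot Z_{s,r}$ if $5/2\le r<7/2$.
\item[\rm(2)] A solution which lies in $Z_{5,5/2}$ at two times has mean zero. One which lies in $Z_{5,7/2}$ at three times vanishes identically.
\item[\rm(3)] If $u_0\in\dot Z_{5,4}$ and $\int xu_0\,dx\neq0$, then $u(\cdot,t^*)\in\dot Z_{5,4}$ for $t^*=-4\|u_0\|_2^{-2}\int xu_0\,dx$.
\end{enumerate}
\end{theorem-b}

Linares and Ponce then showed that, in two ranges of exponents, the condition $s\ge r$ is forced by the equation.

\begin{theorem-c}[{\cite[Theorem 1.1]{LP}}]
Let $u\in C([0,T]:H^s(\R))$ be a solution with $|x|^\alpha u(\cdot,t_j)\in L^2(\R)$ at two times $t_1\ne t_2$. Then $u\in C([0,T]:H^\alpha(\R))$ in each of the cases
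\[
{\rm(i)}\ \ s=0,\ \ 0<\alpha\le1/2;\qquad\qquad{\rm(ii)}\ \ 3/2<s<\alpha<7/2.
\]
\end{theorem-c}

\begin{remark-a}\hskip10pt
\begin{enumerate}
\item[\rm(1)] Theorem C leaves a gap between the regularities $1/2$ and $3/2$, which is compared in \cite{LP} with a similar gap for the Burgers equation. It also stops at $7/2$.
\item[\rm(2)] The corresponding result for the generalized KdV equation is in \cite{ILP1}. Versions for the dispersion generalized BO equation were obtained in \cite{FRR,FLMPRR} by weighted energy estimates. In \cite{FLMPRR} the dispersion is $\partial_x|\partial_x|^a$ with $1<a<2$, one has $\alpha<5/2+a$, and some initial regularity is assumed.
\item[\rm(3)] Flores \cite{Fl} studied part (3) of Theorem B for data with stronger decay, still of finite order. See also \cite{Cu}.
\end{enumerate}
\end{remark-a}

\subsection{Main Results}

Our first theorem removes all the restrictions on $s$ and $\alpha$ in Theorem C. It also uses only half of the decay hypothesis.

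\begin{theorem}\label{thm1}
Let $u\in C(\R:H^s(\R))$, $s>-1/2$, be a solution of \eqref{BO}, and let $t_1<t_2$.
\begin{enumerate}
\item[\rm(i)] If for some $\alpha>0$ and $R>0$
\begin{equation}\label{decay}
|x|^\alpha u(x,t_1)\in L^2(-\infty,-R)\quad\text{and}\quad|x|^\alpha u(x,t_2)\in L^2(R,\infty),
\end{equation}
then $u\in C(\R:H^\alpha(\R))$.
\item[\rm(ii)] More generally, let $\alpha\ge0$ and $\sigma\in\R$, and let $\theta\in C^\infty(\R)$ be equal to $0$ near $-\infty$ and to $1$ near $+\infty$. If
\[
\japa^\alpha\theta(-x)u(x,t_1)\in H^\sigma(\R)\quad\text{and}\quad\japa^\alpha\theta(x)u(x,t_2)\in H^\sigma(\R),
\]
then $u\in C(\R:H^{\alpha+\sigma}(\R))$.
\end{enumerate}
\end{theorem}

The converse involves a sequence of real polynomials $P_k(t)=P_k(t;u_0)$, $k\ge2$, of degree at most $k-1$. They are computed from the data by the recursion \eqref{mk}--\eqref{Pk} below. The first two are
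\begin{equation}\label{P23}
P_2(t)=t\int u_0\,dx,\qquad P_3(t)=3t\Big(\int xu_0\,dx+\frac t4\|u_0\|_2^2\Big).
\end{equation}

\begin{theorem}\label{thm2}
Let $\alpha>0$ and let $u$ be a solution of \eqref{BO}.
\begin{enumerate}
\item[\rm(i)] If $u_0\in Z_{\alpha,\alpha}$, then for every $t\in\R$
\[
u(x,t)+\frac2\pi\sum_{2\le k\le\alpha-1/2}\frac{P_k(t)}{x^{k+1}}\in L^2(\{|x|>1\},|x|^{2\alpha}dx).
\]
If moreover $\alpha<5/2$, or $\alpha<7/2$ and $\int u_0\,dx=0$, then $u\in C(\R:Z_{\alpha,\alpha})$.
\item[\rm(ii)] Let $T\ne0$. The functions $\japa^\alpha u_0$ and $\japa^\alpha u(\cdot,T)$ both belong to $L^2(\R)$ if and only if $u_0\in Z_{\alpha,\alpha}$ and $P_k(T)=0$ for all integers $2\le k\le\alpha-1/2$.
\end{enumerate}
\end{theorem}

The conditions $P_k(T)=0$ can always be met by a small change of the lowest frequencies. We write $Z_{\infty,\infty}=\Sch(\R)$.

\begin{theorem}\label{thm3}
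Let $0<\alpha\le\infty$, $T\ne0$ and $\epsilon>0$. For every real $\varphi\in Z_{\alpha,\alpha}$ there is a real $\psi\in\Sch(\R)$, with $\|\psi\|_2\le\epsilon$ and $\operatorname{supp}\widehat\psi\subset[-\epsilon,\epsilon]$, such that the solution with data $u_0=\varphi+\psi$ satisfies $u(\cdot,T)\in Z_{\alpha,\alpha}$.
\end{theorem}

\begin{remarks}\hskip10pt
\begin{enumerate}
\item[\rm(1)] The conclusion of Theorem \ref{thm1} (i) is optimal for every $\alpha>0$. To see this, apply Theorem \ref{thm3} to a compactly supported $\varphi\in H^\alpha$ which lies in no $H^r$ with $r>\alpha$. In particular, the range $\alpha\ge7/2$ is not vacuous.

\item[\rm(2)] By Theorem \ref{thm3}, the data for which $u(\cdot,0)$ and $u(\cdot,T)$ are both Schwartz functions are dense in the real space $L^2(\R)$. So no polynomial decay at two times implies $u\equiv0$. We do not know whether exponential decay at two times does.

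\item[\rm(3)] Theorem \ref{thm2} and \eqref{P23} give part (2) of Theorem B with no regularity hypothesis, and $t^*$ is the nonzero root of $P_3$. In view of part (1) of Theorem B, the last assertion of Theorem \ref{thm2} (i) is new only for $\alpha<1$.

\item[\rm(4)] To prove Theorem \ref{thm1} we localize in the spectrum of the Lax operator instead of in frequency. The localized pieces solve a linear equation with a skew-adjoint generator, so no derivative is lost. The piece at height $N$ travels to the right with speed close to $2N$. Hence it is either far to the left at time $t_1$ or far to the right at time $t_2$, and \eqref{decay} makes it small. The argument relies on integrability and does not apply to the generalized BO equations.

\item[\rm(5)] Several tools are borrowed. The use of functions of the Lax operator as a gauge, together with the form of the Lax pair in Lemma \ref{lemW}, comes from \cite{KLV}. The identity \eqref{GW} underlies G\'erard's explicit formula \cite{Ge}, see also \cite{Su}. Moving weights go back to Kato \cite{Ka} and were applied to the BO equation in \cite{ILP2}. The Lax unitary equivalence was used to propagate decay for the Calogero-Moser derivative NLS equation in \cite{SZ}.
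\end{enumerate}
\end{remarks}

\section{Preliminaries}

We write $\widehat g(\xi)=\int e^{-ix\xi}g\,dx$, $\ji g,h\jd=\int g\bar h\,dx$ and $D=-i\partial_x$. Let $\Pi$ be the projection onto positive frequencies, $\Pi_-=I-\Pi$, $L^2_+=\Pi L^2$, $H^r_+=\Pi H^r$ and $T_ag=\Pi(ag)$. When $\widehat g\in H^1(0,\infty)$, define $Gg\in L^2_+$ and $I_+(g)$ by
\[
\widehat{Gg}(\xi)=i\partial_\xi\widehat g(\xi)\quad(\xi>0),\qquad I_+(g)=\widehat g(0^+).
\]
For a solution $u$ we set
\[
q=u/2,\qquad f=\Pi q,\qquad L=L_t=D+T_{q(t)},
\]
and we write $q_0,f_0$ for the values at $t=0$. Then $q=f+\bar f$, and \eqref{BO} becomes
\begin{equation}\label{eqf}
\partial_tf=-iD^2f-iD\,\Pi(q^2),\qquad\Pi(q^2)=T_ff+2T_{\bar f}f.
\end{equation}
We use $L$ only when $q\in H^\infty$. It is then self-adjoint on $L^2_+$, and $L^k$ has domain $H^k_+$.

\subsection{Identities}

\begin{lemma}\label{lemW}
Let $u_0\in H^\infty(\R)$ and $\A=-iD^2-2i(T_fD+DT_{\bar f})$. There are unitary operators $W=W(t)$ on $L^2_+$, which map $H^\infty_+$ onto itself and satisfy $W(0)=I$, such that for $g\in H^\infty_+$
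\begin{equation}\label{W}
\partial_tWg=\A Wg,\qquad L_tWg=WL_0g,\qquad f(t)=W(t)f_0.
\end{equation}
If in addition $g$ is in the domain of $G$, then so is $Wg$, and
\begin{equation}\label{GW}
GW(t)g=W(t)(G+2tL_0)g.
\end{equation}
\end{lemma}

\begin{proof}
The Lax equation is $\partial_tL=[B,L]$ with $B=i(T_{|D|q}+T_q^2)$. This is \cite[Theorem 2]{Ge} applied to $-q(x,-t)$. The operator $B$ is skew-adjoint, and it is bounded on each $H^k_+$. Let $U'=BU$, $U(0)=I$, and $W=U(t)e^{-itL_0^2}$. Then $L_tW=WL_0$ and $\partial_tWg=(B-iL^2)Wg$. Since $T_{|D|q}=[D,T_f]-[D,T_{\bar f}]$, we have $B-iL^2=\A$. Equation \eqref{eqf} reads $\partial_tf=\A f$, so $W^{-1}f$ is constant. This proves \eqref{W}.

For $\eta>0$ let $S_\eta g=\Pi(e^{-i\eta x}g)$. This semigroup has generator $-iG$. It commutes with $T_{\bar f}$, and $S_\eta D=(D+\eta)S_\eta$. Therefore
\[
[S_\eta,\A]=-2i\eta LS_\eta-i\eta^2S_\eta-2i[S_\eta,T_f]D.
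\]
The Fourier transform of $[S_\eta,T_f]Dv$ is $\frac1{2\pi}\int_0^\eta\widehat f(\xi+\eta-\zeta)\,\zeta\,\widehat v(\zeta)\,d\zeta$, whose $L^2$ norm is at most $C\eta^{3/2}\|f\|_2\|v\|_2$. Hence, as $\eta\downarrow0$,
\[
\frac{W^{-1}S_\eta Wg-S_\eta g}\eta=\frac1\eta\int_0^tW^{-1}[S_\eta,\A]Wg\,d\tau\longrightarrow-2itL_0g\quad\text{in }L^2,
\]
which gives \eqref{GW}.
\end{proof}

\begin{lemma}
Let $q\in H^\infty$ be real and $v\in H^\infty_+$. Let $\chi$ be a real function which is bounded with all its derivatives. Then
\begin{equation}\label{flux}
\re\ji\A v,\chi v\jd=\re\ji Lv,\chi'v\jd+\re\ji qv,\Pi_-(\chi'v)\jd-2\re\ji\bar fv,\partial_x\Pi_-(\chi v)\jd.
\end{equation}
\end{lemma}

\begin{proof}
We have $\A v=i\partial_x^2v-2f\partial_xv-2\partial_x\Pi(\bar fv)$. The first term contributes $\re\ji Dv,\chi'v\jd$ to the left-hand side. The third contributes
\[
2\re\ji\bar fv,\chi\partial_xv\jd+2\re\ji\bar fv,\chi'v\jd-2\re\ji\bar fv,\partial_x\Pi_-(\chi v)\jd.
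\]
The first of these three terms cancels the contribution of $-2f\partial_xv$, and the second equals $\ji qv,\chi'v\jd$. Finally, $Dv+qv=Lv+\Pi_-(qv)$.
\end{proof}

For $a,g\in\Pi\Sch$ and $\xi>0$ one has
\[
\widehat{T_ag}(\xi)=\frac1{2\pi}\int_0^\xi\widehat a(\eta)\widehat g(\xi-\eta)\,d\eta,\qquad\widehat{T_{\bar a}g}(\xi)=\frac1{2\pi}\int_0^\infty\overline{\widehat a(\eta)}\,\widehat g(\xi+\eta)\,d\eta.
\]
Differentiation and integration by parts then give
\begin{gather}
GT_ag=T_aGg+\tfrac i{2\pi}I_+(g)a,\qquad GT_{\bar a}g=T_{\bar a}Gg,\label{Id1}\\
I_+(T_ag)=0,\qquad I_+(T_{\bar a}g)=\ji g,a\jd,\qquad I_+(G^kDg)=ik\,I_+(G^{k-1}g),\label{Id2}\\
\ji Gg,a\jd-\ji g,Ga\jd=-\tfrac i{2\pi}I_+(g)\overline{I_+(a)}.\label{Id3}
\end{gather}

\subsection{Inequalities}

For $s>-1/2$ put
\[
\delta=\delta(s)=\min\{1/2,(2s+1)/4\}>0.
\]
The Sobolev product law \cite[Chapter 4]{RS} states that $H^{s_1}\cdot H^{s_2}\subset H^\rho$ if $s_1+s_2>0$, $\rho\le\min\{s_1,s_2\}$ and $\rho<s_1+s_2-1/2$. In particular,
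\begin{equation}\label{prod}
\|ag\|_{H^{r-1}}\le C\|a\|_{H^s}\|g\|_{H^{r-\delta}},\qquad1/2\le r\le s+1.
\end{equation}
In the next two lemmas $q\in H^\infty$ is real and $\|q\|_{H^s}\le M$. The constants depend on $q$ only through $M$. Estimates like the first one are standard, see \cite{GKT,KLV}.

\begin{lemma}\label{equiv}
There is $\kappa=\kappa(s,M)\ge1$ such that $L+\kappa\ge1$ and
\[
\|(L+\kappa)^rg\|_2\simeq\|g\|_{H^r},\qquad-1/2\le r\le s+1,\quad g\in H^\infty_+.
\]
\end{lemma}

\begin{proof}
By \eqref{prod},
\[
|\ji T_qg,g\jd|\le C\|g\|_{H^{1/2-\delta}}\|g\|_{H^{1/2}}\le\tfrac12\ji Dg,g\jd+C'\|g\|_2^2.
\]
This gives the case $r=1/2$ with $\kappa=C'+1$. Interpolation and duality give $|r|\le1/2$. For $1/2<r\le s+1$, \eqref{prod} yields $\|T_qg\|_{H^{r-1}}\le\frac12\|Dg\|_{H^{r-1}}+C\|g\|_2$. Thus $\|g\|_{H^r}\simeq\|(L+\kappa)g\|_{H^{r-1}}+\|g\|_2$, and the case $r$ follows from the case $r-1$.
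\end{proof}

\begin{lemma}\label{compare}
For $\phi\in C_0^\infty(0,\infty)$ and $N\ge1$,
\[
\|\phi(L/N)f-\phi(D/N)f\|_2\le CN^{-s-\delta}.
\]
\end{lemma}

\begin{proof}
Take $\phi_1\in C_0^\infty(0,\infty)$ with $\phi_1\phi=\phi$. Then
\begin{equation}\label{split}
\begin{split}
\phi(L/N)-\phi(D/N)={}&\phi_1(L/N)\big(\phi(L/N)-\phi(D/N)\big)\\
&+\big(\phi_1(L/N)-\phi_1(D/N)\big)\phi(D/N).
\end{split}
\end{equation}
The Helffer-Sj\"ostrand formula \cite[Chapter 8]{DS} and the resolvent identity give
\[
\phi(L/N)-\phi(D/N)=-\frac N\pi\int_{\mathbb C}\bar\partial\tilde\phi(z)\,(L-Nz)^{-1}T_q(D-Nz)^{-1}\,dm(z),
\]
where $\tilde\phi\in C_0^\infty(\mathbb C)$ extends $\phi$ and $|\bar\partial\tilde\phi(z)|\le C|\im z|^2$. The same holds for $\phi_1$. On the supports of these extensions, $|\lambda-Nz|\ge c|\im z|(N+|\lambda|)$ for all $\lambda\in\R$.

For the first term in \eqref{split}, this bound and Lemma \ref{equiv} give
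\begin{align*}
\|(D-Nz)^{-1}f\|_{H^{s+1-\delta}}&\le CN^{-\delta}|\im z|^{-1},\\
\|\phi_1(L/N)(L-Nz)^{-1}\|_{H^s_+\to L^2}&\le CN^{-s-1}|\im z|^{-1}.
\end{align*}
For the second term they give
\begin{align*}
\|(D-Nz)^{-1}\phi(D/N)f\|_{H^{1/2-\delta}}&\le CN^{-1/2-s-\delta}|\im z|^{-1},\\
\|(L-Nz)^{-1}\|_{H^{-1/2}_+\to L^2}&\le CN^{-1/2}|\im z|^{-1}.
\end{align*}
By \eqref{prod}, $T_q$ maps $H_+^{s+1-\delta}$ to $H_+^s$ and $H_+^{1/2-\delta}$ to $H_+^{-1/2}$. So in both cases the integrand, applied to $f$, is $O(N^{-1-s-\delta})$ in $L^2$.
\end{proof}

\begin{lemma}\label{tail}
Let $\phi\in C_0^\infty(1/2,2)$ and $Q_N=\phi(D/N)$. Let $\alpha,\sigma,\theta$ be as in Theorem \ref{thm1} {\rm(ii)}. If $g\in H^{-1}(\R)$ and $h=\japa^\alpha\theta g\in H^\sigma(\R)$, then for every $c>0$
\[
\int_1^\infty N^{2(\alpha+\sigma)}\|Q_Ng\|^2_{L^2(x>cN)}\frac{dN}N<\infty.
\]
The same holds with $\theta(-x)$ and the half-line $x<-cN$.
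\end{lemma}

\begin{proof}
It suffices to consider large $N$. Let $\theta_N(x)=\theta_0(x/(cN))$, where $\theta_0$ is smooth, vanishes for $x\le1/4$ and equals $1$ for $x\ge1/2$.

We can write $(1-\theta_N)g=g_0+\partial_xg_1$, with $g_0,g_1$ bounded in $L^2$ and supported in $x\le cN/2$. The kernel of $Q_N$ and its derivative are $O(N^{-\infty})$ in $L^1(|x|>cN/2)$. Hence $Q_N((1-\theta_N)g)$ is $O(N^{-\infty})$ in $L^2(x>cN)$.

Next, $\theta_Ng=N^{-\alpha}b_Nh$, where $b_N=N^\alpha\japa^{-\alpha}\theta_N$ is bounded with all its derivatives, uniformly in $N$. Let $\tilde Q_N=\phi_1(D/N)$, where $\phi_1\in C_0^\infty(0,\infty)$ equals $1$ on $[1/4,4]$. Split $b_N$ smoothly into a part with frequencies in $[-N/8,N/8]$ and a remainder which is $O(N^{-\infty})$ in every $C^m$ norm. The first part does not contribute to $Q_N(b_N(I-\tilde Q_N)h)$, so this function is $O(N^{-\infty})$ in $L^2$. Altogether,
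\[
\|Q_Ng\|_{L^2(x>cN)}\le CN^{-\alpha}\|\tilde Q_Nh\|_2+O(N^{-\infty}).
\]
Since $\int_1^\infty N^{2\sigma}\|\tilde Q_Nh\|_2^2\,dN/N\le C\|h\|_{H^\sigma}^2$, the lemma follows. The proof on the left half-line is identical.
\end{proof}

The rest of this subsection is needed only for Theorems \ref{thm2} and \ref{thm3}. For $r\ge0$ define
\[
Y^r=\{g\in L^2_+:\widehat g\in H^r(0,\infty),\ \xi^r\widehat g\in L^2(0,\infty)\},\qquad Y^\infty=\Pi\Sch.
\]
The complex space $Z_{r,r}$ is the domain of $(x^2+D^2)^{r/2}$. The projection $\Pi$ maps it onto $Y^r$, and Seeley's extension operator \cite{Se}, applied to $\widehat g$, is a right inverse which does not depend on $r$. Consequently the spaces $Y^r$ form a complex interpolation scale, $Y^\infty$ is dense in each of them, and the embedding $Y^{r+1}\subset Y^r$ is compact. Since $G\Pi=\Pi x$, we also have
\begin{equation}\label{Ynorm}
\|g\|_{Y^{r+1}}\simeq\|g\|_{Y^r}+\|Gg\|_{Y^r}+\|Dg\|_{Y^r}.
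\end{equation}

\begin{lemma}
For $r\ge0$,
\begin{equation}\label{prodY}
\|T_ag\|_{Y^r}+\|T_{\bar a}g\|_{Y^r}\le C\|a\|_{Y^r}\|g\|_{Y^{r+3/4}}.
\end{equation}
\end{lemma}

\begin{proof}
The case $r=0$ follows from $Y^{3/4}\subset L^\infty$. We pass from $r$ to $r+1$ using \eqref{Ynorm}, \eqref{Id1}, the bound $|I_+(g)|\le C\|g\|_{Y^{3/4}}$, and the identities $[D,T_a]=T_{Da}$ and $[D,T_{\bar a}]=-T_{\overline{Da}}$. Bilinear complex interpolation gives the non-integer values of $r$.
\end{proof}

\begin{lemma}\label{zero}
Let $\alpha>0$, and extend $h\in H^\alpha(0,\infty)$ by zero to $\R$. Then
\[
\|h\|_{H^\alpha(\R)}\le C\big(\|h\|_{H^\alpha(0,\infty)}+\|\xi^{-\alpha}h\|_{L^2(0,1)}\big).
\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite, and write $\alpha=k+\nu$ with $k$ an integer and $0\le\nu<1$. By Taylor's formula, $h^{(j)}(0^+)=0$ for $j<k$. This settles the case $\nu=0$. Let $\nu>0$, and let $[\,\cdot\,]_{\nu,I}$ be the Gagliardo seminorm on an interval $I$. By scaling,
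\[
|I|^{-2\nu}\|h^{(k)}\|_{L^2(I)}^2\le C[h^{(k)}]^2_{\nu,I}+C|I|^{-2\alpha}\|h\|^2_{L^2(I)}.
\]
Summing over the intervals $(2^{-j-1},2^{-j})$, $j\ge0$, we bound $\|\xi^{-\nu}h^{(k)}\|_{L^2(0,\infty)}$. This norm controls the part of $[h^{(k)}]_{\nu,\R}$ that comes from pairs of points of opposite signs.
\end{proof}

\subsection{General Argument}

The following inequality holds at a fixed frequency scale and involves no decay hypothesis. This is what allows us to prove it for smooth solutions and pass to the limit.

\begin{proposition}[General Argument]\label{GENARG}
There is a nonzero $\phi\in C_0^\infty(1/2,2)$ for which $Q_N=\phi(D/N)$ has the following property. Let $s>-1/2$ and $T>0$, and let $u$ be a solution with $\sup_{[0,T]}\|u(t)\|_{H^s}<M$. Then, for $N\ge N_0(s,T,M)$,
\begin{equation}\label{key}
\begin{split}
\|Q_Nu(0)\|_2\le{}&2\|Q_Nu(0)\|_{L^2(x<-TN/2)}+2\|Q_Nu(T)\|_{L^2(x>TN/2)}\\
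&+C(s,T,M)\,N^{-s-\delta}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
By Theorem A we may assume that $u_0\in H^\infty$. Fix a nondecreasing function $\chi:\R\to[0,1]$ with
\[
\widehat{\chi'}\in C_0^\infty(\R),\qquad\chi(-1/2)\le1/8,\qquad\chi(1/2)\ge7/8.
\]
One can take for $\chi'$ a concentrated dilate of a probability density $|\rho|^2$ with $\widehat\rho\in C_0^\infty$. Fix $\epsilon\in(0,1/2)$ with $16\epsilon\|\chi'\|_\infty\le1$, and a nonzero real $\phi\in C_0^\infty(1-\epsilon,1+\epsilon)$. Define
\[
v(t)=\phi(L_t/N)f(t),\qquad\chi_t(x)=\chi\Big(\frac{x+TN-2Nt}{TN}\Big),\qquad E(t)=\int\chi_t|v(t)|^2dx.
\]
By \eqref{W}, $v(t)=W(t)v(0)$. Thus $\partial_tv=\A v$, and $\mu=\|v(t)\|_2$ is constant. The spectral theorem and Lemma \ref{equiv} give
\begin{equation}\label{vbounds}
\|(L-N)v\|_2\le\epsilon N\mu,\qquad\|v\|_{H^{1/2}}\le CN^{1/2}\mu.
\end{equation}
Write $\chi_t'=\partial_x\chi_t$. Since $\partial_t\chi_t=-2N\chi_t'$, the identity \eqref{flux} yields
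\[
E'(t)=2\re\ji(L-N)v,\chi_t'v\jd+2\re\ji qv,h_1\jd-4\re\ji\bar fv,h_2\jd,
\]
where $h_1=\Pi_-(\chi_t'v)$ and $h_2=\partial_x\Pi_-(\chi_tv)$.

By \eqref{vbounds}, the first term is at most $2\epsilon\|\chi'\|_\infty\mu^2/T\le\mu^2/(8T)$ in modulus. For $\xi<0<\eta$ we have $|\xi|\le|\xi-\eta|$, and so
\[
|\widehat{h_j}(\xi)|\le\frac1{2\pi}\int_0^\infty|\widehat{\chi_t'}(\xi-\eta)|\,|\widehat v(\eta)|\,d\eta,\qquad\xi<0,\quad j=1,2.
\]
The function $\widehat{\chi_t'}$ is supported in $|\xi|\le C/N$ and has $L^1$ norm at most $C/N$. Hence $\widehat{h_j}$ is supported in $[-C/N,0]$, and $\|h_j\|_{H^{1/2}}\le C\mu/N$. By \eqref{prod} with $r=1/2$ and \eqref{vbounds}, the last two terms of $E'$ are $O(N^{-1/2}\mu^2)$. Therefore, for $N\ge N_0$,
\[
|E(T)-E(0)|\le\mu^2/4.
\]

On the other hand, $\chi_0\ge7/8$ for $x\ge-TN/2$, and $\chi_T\le1/8$ for $x\le TN/2$. Thus
\[
E(0)\ge\tfrac78\mu^2-\|v(0)\|^2_{L^2(x<-TN/2)},\qquad E(T)\le\tfrac18\mu^2+\|v(T)\|^2_{L^2(x>TN/2)}.
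\]
Combining the three inequalities we get
\[
\tfrac12\|v(0)\|_2^2\le\|v(0)\|^2_{L^2(x<-TN/2)}+\|v(T)\|^2_{L^2(x>TN/2)}.
\]
By Lemma \ref{compare}, $v(t)=\frac12Q_Nu(t)+O(N^{-s-\delta})$ in $L^2$ for $t=0$ and $t=T$. This proves \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Part (i) is the case $\sigma=0$ of part (ii), with $\theta$ supported in $(R,\infty)$. To prove (ii) we may assume that $t_1=0$, $t_2=T>0$ and $s<\alpha+\sigma$. Let
\[
r=\min\{\alpha+\sigma,\ s+\delta(s)/2\}.
\]
Square \eqref{key}, multiply by $N^{2r-1}$ and integrate over $N\ge N_0$. The first two terms on the right give finite integrals by Lemma \ref{tail}, because $r\le\alpha+\sigma$. So does the third, because $r<s+\delta$. By Plancherel's theorem and Fubini's theorem,
\[
\int_{2N_0}^\infty\xi^{2r}|\widehat{u_0}(\xi)|^2d\xi\le C\int_{N_0}^\infty N^{2r}\|Q_Nu_0\|_2^2\,\frac{dN}N<\infty.
\]
Since $u_0$ is real, $u_0\in H^r(\R)$. By Theorem A, $u\in C(\R:H^r(\R))$.

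We now repeat the argument with $r$ in place of $s$. The function $\delta(s)$ is nondecreasing, so the exponent $\alpha+\sigma$ is reached after finitely many steps.\qed

\section{Proof of Theorem \ref{thm2}}

We first show that the flow preserves $Y^\alpha$ for every $\alpha$. The only remaining obstruction to decay is then the matching of the two sides of $\widehat u$ at $\xi=0$.

\step{Step 1} \emph{Let $u_0\in\Sch$, $r\ge0$ and $|t|\le T$. Then
\begin{equation}\label{WY}
\|W(t)g\|_{Y^r}\le C\|g\|_{Y^r},
\end{equation}
where $C$ depends only on $r$, $T$ and a bound for $\|f_0\|_{Y^{\max\{r-1,0\}}}$.}

This holds for $r=0$. Assume it for some $r\ge0$, and let the constants below depend on $\|f_0\|_{Y^r}$. By \eqref{W}, $\|f(t)\|_{Y^r}\le C$. For $g\in Y^\infty$, \eqref{W}, \eqref{GW} and \eqref{prodY} give
\[
\|GWg\|_{Y^r}+\|L_tWg\|_{Y^r}\le C\|(G+2tL_0)g\|_{Y^r}+C\|L_0g\|_{Y^r}\le C\|g\|_{Y^{r+1}}.
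\]
Since also $Wg\in H^\infty_+\cap Y^r$, it follows that $Wg\in Y^{r+1}$. Writing $D=L_t-T_q$ and using \eqref{Ynorm} and \eqref{prodY}, we get
\[
\|Wg\|_{Y^{r+1}}\le C\|g\|_{Y^{r+1}}+C\|Wg\|_{Y^{r+3/4}}.
\]
The last term is absorbed by interpolation between $Y^r$ and $Y^{r+1}$. So \eqref{WY} holds for $r+1$. We obtain in turn the case $r=1$, the cases $0<r<1$ by interpolation, and all $r$ by induction.

\step{Step 2} \emph{Let $u_0\in Z_{\alpha,\alpha}$, and let $u_0^n\in\Sch$ be real data converging to $u_0$ in $Z_{\alpha,\alpha}$. Then $f^n\to f$ in $C([-T,T]:Y^\alpha)$ for every $T$.}

By Step 1, the operators $W^n(t)$, $|t|\le T$, are uniformly bounded on both $Y^\alpha$ and $Y^{\alpha+1}$. Given $\epsilon>0$, there is a finite set $F\subset Y^\infty$ such that each $f_0^n$ is within $\epsilon$ of $F$ in $Y^\alpha$. Then each $f^n(t)=W^n(t)f_0^n$ is within $C\epsilon$ of a fixed bounded subset of $Y^{\alpha+1}$. Hence the set $\{f^n(t):n\ge1,\,|t|\le T\}$ has compact closure in $Y^\alpha$. The identity map from the $L^2$ metric to the $Y^\alpha$ metric is uniformly continuous on this closure. The claim now follows from Theorem A with $s=0$.

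\step{Step 3} \emph{The polynomials $P_k$.}

Let $u_0\in\Sch$, so that $f\in C(\R:Y^r)$ for all $r$. Define
\[
m_k(t)=I_+(G^kf(t))=i^k\partial_\xi^k\widehat q(0^+,t),\qquad P_k(t)=\im m_k(t),
\]
and $\gamma_k(t)=\ji G^kf(t),f(t)\jd$. By \eqref{W} and \eqref{GW},
\begin{equation}\label{gamma}
\gamma_k(t)=\ji(G+2tL_0)^kf_0,f_0\jd.
\end{equation}
The identities \eqref{Id1}--\eqref{Id3} give
\[
I_+\big(G^k\Pi(q^2)\big)=2\gamma_k+\frac i{2\pi}\sum_{j+l=k-1}m_jm_l,\qquad\im\gamma_k=-\frac1{4\pi}\sum_{j+l=k-1}m_j\overline{m_l}.
\]
We apply $I_+G^k$ to \eqref{eqf}, use \eqref{Id2}, and then take imaginary parts. Omitting terms with a negative index, we obtain
\begin{align}
m_k'&=ik(k-1)m_{k-2}+2k\gamma_{k-1}+\frac{ik}{2\pi}\sum_{j+l=k-2}m_jm_l,&m_k(0)&=\int x^kq_0\,dx,\label{mk}\\
P_k'&=k(k-1)\re m_{k-2}-\frac k\pi\sum_{j+l=k-2}P_jP_l,&P_k(0)&=0.\label{Pk}
\end{align}
By induction, $m_k$ and $P_k$ are polynomials of degrees at most $k$ and $k-1$. We have $P_0=P_1=0$, $m_0'=0$ and $m_1'=2\|f_0\|_2^2=\|q_0\|_2^2$, which gives \eqref{P23}.

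Call a functional of $q_0$ \emph{admissible of order $k$} if it extends to a continuous function on the real space $Z_{k,k}$ which is bounded on bounded sets. The moment $\int x^kq_0\,dx$ is admissible of order $k+1$. By \eqref{gamma}, \eqref{Ynorm} and \eqref{prodY}, the coefficients of $\gamma_k$ are admissible of order $k$. By \eqref{mk} and induction, so are the coefficients of $m_k(t)-m_k(0)$. Then \eqref{Pk} and another induction give
\begin{equation}\label{triang}
P_{k+2}(t)=(k+2)(k+1)\,t\int x^kq_0\,dx+R_k(t;q_0),\qquad k\ge0,
\end{equation}
where $R_k$ is a polynomial in $t$ whose coefficients are admissible of order $k$. In particular, for $k\le\alpha-1/2$ the polynomial $P_k$ is defined for all real data in $Z_{\alpha,\alpha}$, and it depends continuously on them.

\step{Step 4} \emph{Matching at $\xi=0$.}

Let $u_0\in Z_{\alpha,\alpha}$ and $w(t)=q(t)-q_0$. By Step 2, $\Pi w\in C(\R:Y^\alpha)$. By \eqref{eqf}, for $\xi>0$,
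\[
\widehat w(\xi,t)=-i\xi\,\Gamma(\xi,t),\qquad\Gamma(\xi,t)=\int_0^t\big(\xi\widehat q(\xi,\tau)+\widehat{q^2}(\xi,\tau)\big)\,d\tau.
\]

\noindent{\bf Case 1}: $\alpha<3/2$. Since $\widehat q\in C(\R:L^2)$ and $\widehat{q^2}\in C(\R:L^\infty)$, we have $\xi^{-\alpha}\widehat w\in C(\R:L^2(0,1))$. Lemma \ref{zero} and the symmetry $\widehat w(-\xi)=\overline{\widehat w(\xi)}$ give $w\in C(\R:Z_{\alpha,\alpha})$.

\noindent{\bf Case 2}: $\alpha\ge3/2$. Let $K\ge1$ be the integer part of $\alpha-1/2$, and choose $\beta$ with
\[
K-1\le\alpha-3/2<\beta<\min\{K,\alpha-5/4\}.
\]
By \eqref{prodY}, $\Pi(q^2)\in C(\R:Y^{\alpha-3/4})$. So $\Gamma$ is continuous in $t$ with values in $H^{\alpha-3/4}(0,1)\subset C^\beta([0,1])$. Taylor's formula gives, for $0<\xi<1$,
\[
\widehat w(\xi,t)=\sum_{k=1}^K\mu_k(t)\frac{(-i\xi)^k}{k!}+O(\xi^{1+\beta}),\qquad\mu_k(t)=k\,i^{k-1}\partial_\xi^{k-1}\Gamma(0,t).
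\]
For Schwartz data $\mu_k(t)=m_k(t)-m_k(0)$, and so $\im\mu_k=P_k$. By Steps 2 and 3, the last identity extends to $u_0\in Z_{\alpha,\alpha}$.

Fix a real even function $\zeta\in C_0^\infty(-1,1)$ equal to $1$ near $0$. Since $\xi^{1+\beta-\alpha}\in L^2(0,1)$, Lemma \ref{zero} applies to the remainder. Using again the symmetry of $\widehat w$, we conclude that
\[
\widehat w(\xi,t)-\zeta(\xi)\sum_{k=1}^K\big(\re\mu_k(t)+i\sgn(\xi)P_k(t)\big)\frac{(-i\xi)^k}{k!}\in C(\R:H^\alpha(\R)).
\]

Define $\omega_k\in H^\infty(\R)$ by $\widehat{\omega_k}=i\sgn(\xi)\zeta(\xi)(-i\xi)^k/k!$. In both cases we have shown that
\begin{equation}\label{expansion}
u(t)-2\sum_{2\le k\le\alpha-1/2}P_k(t)\,\omega_k\in C(\R:Z_{\alpha,\alpha}).
\end{equation}
The inverse Fourier transform of $i\sgn(\xi)$ is $-\frac1\pi{\rm p.v.}\frac1x$. Hence $\omega_k(x)=-\frac1\pi x^{-k-1}+O(|x|^{-\infty})$ as $|x|\to\infty$. Part (i) follows from this, \eqref{expansion} and \eqref{P23}.

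To prove (ii), note that no nontrivial linear combination of the functions $x^{-k-1}$, $k\le\alpha-1/2$, belongs to $L^2(\{|x|>1\},|x|^{2\alpha}dx)$. So for $u_0\in Z_{\alpha,\alpha}$ we have $\japa^\alpha u(\cdot,T)\in L^2$ exactly when $P_k(T)=0$ for $2\le k\le\alpha-1/2$. Finally, by Theorem \ref{thm1}, decay at the times $0$ and $T$ implies that $u_0\in Z_{\alpha,\alpha}$.\qed

\section{Proof of Theorem \ref{thm3}}

We combine the construction in Borel's lemma with a fixed point argument. We may assume that $\epsilon\le1$. We use the norms $\|g\|_{Z_{r,r}}=\|g\|_{H^r}+\|\japa^rg\|_2$, which increase with $r$.

Let $J$ be the set of integers $0\le k\le\alpha-5/2$; it is infinite when $\alpha=\infty$. By Theorem \ref{thm2}, it suffices to arrange that $P_{k+2}(T)=0$ for all $k\in J$. Write $q_0=\varphi/2+g$. By \eqref{triang}, these conditions are
\begin{equation}\label{system}
\int x^kg\,dx=\Phi_k(g):=-\frac12\int x^k\varphi\,dx-\frac{R_k(T;\varphi/2+g)}{(k+2)(k+1)T},\qquad k\in J.
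\end{equation}
Each $\Phi_k$ is real valued, continuous on the real space $Z_{k,k}$, and bounded on its bounded subsets.

With $\zeta$ as above and $0<\epsilon_k\le\epsilon$, define real Schwartz functions $\psi_k$ by
\[
\widehat{\psi_k}(\xi)=\frac{(-i\xi)^k}{k!}\,\zeta(\xi/\epsilon_k).
\]
They satisfy
\[
\int x^j\psi_k\,dx=\delta_{jk}\quad(j\ge0),\qquad\|\psi_k\|_{Z_{k,k}}\le C(k)\,\epsilon_k^{1/2}.
\]
We choose numbers $M_k$ and $\epsilon_k$ inductively. Once $M_j$ and $\epsilon_j$ are known for $j<k$, set
\[
M_k=\sup\Big\{|\Phi_k(g)|:\ \|g\|_{Z_{k,k}}\le1+\sum_{j<k}M_j\|\psi_j\|_{Z_{k,k}}\Big\}<\infty.
\]
Then take $\epsilon_k$ so small that $M_k\|\psi_k\|_{Z_{k,k}}\le2^{-k-2}\epsilon$.

Let $\mathcal K=\prod_{k\in J}[-M_k,M_k]$, with the product topology. For $c\in\mathcal K$ let $g_c=\sum_{k\in J}c_k\psi_k$. For every $k$,
\[
\sum_{j\ge k}M_j\|\psi_j\|_{Z_{k,k}}\le\sum_{j\ge k}M_j\|\psi_j\|_{Z_{j,j}}\le\epsilon/2.
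\]
So the series converges in every $Z_{k,k}$, uniformly in $c$, and $c\mapsto g_c$ is continuous from $\mathcal K$ to $\Sch$. Moreover,
\[
\|g_c\|_2\le\epsilon/2,\qquad\int x^kg_c\,dx=c_k,\qquad|\Phi_k(g_c)|\le M_k\quad(k\in J).
\]
Thus $c\mapsto(\Phi_k(g_c))_{k\in J}$ is a continuous map of the compact convex set $\mathcal K$ into itself. By the Schauder-Tychonoff theorem it has a fixed point $c$, and then $g_c$ solves \eqref{system}.

Take $\psi=2g_c$, or $\psi=0$ if $J$ is empty. If $\alpha<\infty$, \eqref{expansion} gives $u(\cdot,T)\in Z_{\alpha,\alpha}$. If $\alpha=\infty$, it gives $u(\cdot,T)\in Z_{r,r}$ for every $r$, that is, $u(\cdot,T)\in\Sch(\R)$.\qed

\end{document}
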